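\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Periodic exact sequences and Horn type inequalities]{Graphs, periodic exact sequences and Horn type inequalities}
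\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite abelian $p$-groups fit into an exact sequence of any given period. The answer is a recursive list of Horn type inequalities together with one parity condition. It rests on a saturation theorem for sums of products of Littlewood-Richardson coefficients attached to a graph: for a connected graph, saturation holds if and only if any two disjoint odd cycles are joined by an edge. This was known for bipartite graphs and for the triangle. For every graph we also give the optimal bound on the failure of saturation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Horn's conjecture \cite{H}, proved by Klyachko \cite{Kl} and Knutson and Tao \cite{KT}, describes the eigenvalues of a sum of two Hermitian matrices by a recursive list of linear inequalities. The same inequalities decide whether a Littlewood-Richardson coefficient $c^{\lambda}_{\mu,\kappa}$ is non-zero. By Klein's theorem \cite{Kle}, this happens exactly when there is a short exact sequence of finite abelian $p$-groups of types $\mu,\lambda,\kappa$. See \cite{F} for a survey.

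Chindris \cite{C1} extended these equivalences to exact sequences
$$0\to M_1\to\dots\to M_m\to0,$$
and in \cite{C2} he treated sequences without zeros at the ends. The general case is that of a \emph{periodic} exact sequence
\begin{equation}\label{periodic}
\cdots\to M_m\to M_1\to M_2\to\dots\to M_m\to M_1\to\cdots,
\end{equation}
in which groups and maps repeat with period $m$. Such a sequence with $M_i$ of type $\lambda(i)$ exists if and only if
\begin{equation}\label{cyclic}
\sum_{\mu(1),\dots,\mu(m)}\ \prod_{i\in\ZZ/m}c^{\lambda(i)}_{\mu(i-1),\mu(i)}\neq0.
\end{equation}

For even $m$ these sums are dimensions of spaces of semi-invariants of a quiver. Collins \cite{Co} obtained saturation and Horn type inequalities for them from the theory of Derksen and Weyman \cite{DW}. Baldoni, Vergne and Walter \cite{BVW} have since treated all quivers.

For odd $m$ that description is not available, and a parity obstruction appears. When $m=3$ the sum is a Newell-Littlewood number. Saturation up to parity was conjectured for these numbers by Gao, Orelowitz and Yong \cite{GOY}, and was proved by Min \cite{M} using honeycombs on a M\"obius strip. The corresponding cone was found by Gao, Orelowitz, Ressayre and Yong \cite{GORY}, who call the sums \eqref{cyclic} multiple Newell-Littlewood numbers. As far as we know, saturation has been open for every odd $m\geq5$. We prove it for all $m$, and we find all the graphs that can take the place of the $m$-cycle.

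\subsection{The generalized problems}
Let $G$ be a finite graph, with loops and multiple edges allowed. Each edge consists of two half-edges $e$ and $\bar e$. We write $t(e)$ for the vertex of $e$ and put $h(e)=t(\bar e)$.

\begin{definition}
Given a partition $\lambda(x)$ for each vertex $x$, put
$$N_G(\lambda)=\sum_{\mu}\prod_x\Big\langle s_{\lambda(x)},\prod_{t(e)=x}s_{\mu(e)}\Big\rangle .$$
Here $s_\kappa$ is a Schur function, and the sum runs over all families of partitions with $\mu(e)=\mu(\bar e)$.
\end{definition}

A path gives the generalized Littlewood-Richardson coefficient of \cite{C1}. The cycle $C_m$ gives \eqref{cyclic}, where $C_1$ is a loop and $C_2$ is a double edge. We consider three problems.

\textbf{Q1. Abelian groups.} When are there finite abelian $p$-groups $M_x$ of type $\lambda(x)$, and groups $L_e=L_{\bar e}$, such that each $M_x$ has a filtration whose successive quotients are the $L_e$ with $t(e)=x$?

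\textbf{Q2. Coefficients.} When is $N_G(\lambda)\neq0$?

\textbf{Q3. Eigenvalues.} When are there positive semi-definite Hermitian $n\times n$ matrices $P(e)$ such that $P(e)$ and $P(\bar e)$ have the same spectrum, and $\sum_{t(e)=x}P(e)$ has spectrum $\lambda(x)$?

If $N_G(\lambda)\ne0$, then $|\lambda|=\sum_x|\lambda(x)|$ is even, since each edge is counted twice.

\subsection{Statement of the results}
Let $\nu(G)$ be the largest number of odd cycles of $G$ that are pairwise vertex-disjoint and such that no edge joins two of them. The inequality $\nu(G)\leq1$ is known as the \emph{odd cycle condition}. It holds for bipartite graphs, cycles and complete graphs.

\begin{theorem}[\textbf{Saturation property}]\label{sat}
For a connected graph $G$ the following are equivalent:
\begin{enumerate}
\item $\nu(G)\leq1$;
\item for every family of partitions $\lambda$ with $|\lambda|$ even and every $r\geq1$,
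$$N_G(\lambda)\neq0\Longleftrightarrow N_G(r\lambda)\neq0.$$
\end{enumerate}
\end{theorem}

To write down the inequalities, take two copies $x^+,x^-$ of each vertex $x$, and let $v$ run over these copies. For a family $d=(d_v)$ of non-negative integers, we define recursively a set $\cS(d)$ of families $I=(I_v)$ of subsets $I_v=\{I_v(1)<I_v(2)<\cdots\}$ of $\{1,\dots,d_v\}$. The family of full subsets lies in $\cS(d)$. Any other family $I$ lies in $\cS(d)$ if and only if
$$\sum_v\sum_{j=1}^{|J_v|}\big(I_v(J_v(j))-j\big)\ \geq\ \sum_e|J_{h(e)^+}|\big(d_{t(e)^-}-|J_{t(e)^-}|\big)$$
for all $J\in\cS((|I_v|)_v)$. This is the recursion of \cite{BVW} for the bipartite double cover of $G$.

\begin{theorem}\label{main}
Let $G$ be a graph and let each $\lambda(x)$ be a weakly decreasing sequence of $n$ non-negative reals. The following are equivalent:
\begin{enumerate}
\item the matrices of Problem \textbf{Q3} exist;
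\item for every $I\in\cS(n,\dots,n)$,
\begin{equation}\tag{$*$}
\sum_x\sum_{i\in I_{x^+}}\lambda_i(x)\ \leq\ \sum_x\sum_{i\in I_{x^-}}\lambda_{n+1-i}(x).
\end{equation}
\end{enumerate}
If $\nu(G)\leq1$ and the $\lambda(x)$ are partitions, then the following are equivalent:
\begin{enumerate}\setcounter{enumi}{2}
\item $|\lambda|$ is even and $(1)$, $(2)$ hold;
\item $N_G(\lambda)\neq0$;
\item the groups of Problem \textbf{Q1} exist.
\end{enumerate}
\end{theorem}

\begin{corollary}[\textbf{Periodic exact sequences}]\label{cor}
Let $m\geq1$ and let $\lambda(1),\dots,\lambda(m)$ be partitions with at most $n$ parts. An exact sequence \eqref{periodic} with $M_i$ of type $\lambda(i)$ exists if and only if $|\lambda|$ is even and the inequalities $(*)$ hold for $G=C_m$.
\end{corollary}

For a path, Theorem \ref{main} gives the equivalences of the main theorem of \cite{C1}, with the inequalities indexed differently. (The negative parts allowed there are removed by adding constants to the first two and to the last two sequences.) The equivalence of $(1)$ and $(2)$ follows quickly from known results. What is new is the description of the integral solutions, and it comes from the next theorem, which has no hypothesis on the graph.

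\begin{theorem}\label{bound}
Let $G$ be any graph and suppose that $N_G(r\lambda)\neq0$ for some $r\geq1$. Then there are partitions $\lambda^\circ(x)\subseteq\lambda(x)$ such that
$$N_G(\lambda^\circ)\neq0\qquad\text{and}\qquad|\lambda|-|\lambda^\circ|\leq\nu(G).$$
For no graph $G$ can $\nu(G)$ be replaced by a smaller number.
\end{theorem}

For partitions with one row, Theorem \ref{sat} is a classical fact about degree sequences \cite{FHM}. In algebraic form it is the normality criterion for edge rings \cite{OH,SVV}.

Our proof does not use honeycombs and is independent of \cite{M}. We study a skew-symmetric block matrix, which is Tutte's matrix \cite{T} when the blocks have size one. Its Pfaffian is a semi-invariant of the kind used by Sam \cite{Sam} to obtain saturation with a factor of two for the classical groups. Each vector in its kernel defines a module over a preprojective algebra, and we show that the kernel is controlled by certain self-dual composition factors, which are supported on odd cycles and their neighborhoods. We adapt two arguments of Crawley-Boevey \cite{CB2} and one of Schofield \cite{S}, as indicated below.

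Section \ref{prelim} collects background. Section \ref{matrix} introduces the matrix and states the bound on its corank. Sections \ref{selfdual} and \ref{extensions} contain the two results on modules that we need, and Section \ref{kernel} proves the bound. The theorems above are deduced in Section \ref{proofs}. Section \ref{final} gives an application and two open problems.

\textbf{Notation.} We work over $\CC$. Partitions are identified with their Young diagrams, and $r\lambda$ is obtained by multiplying all parts by $r$. The transpose of a linear map $f$ is $f^T$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

\section{Preliminaries}\label{prelim}

\subsection{The double cover and its semi-invariants}
Given a graph $G$, let $Q(G)$ be the quiver with vertices $x^\pm$ and one arrow $a_e:h(e)^+\to t(e)^-$ for each half-edge $e$. Let $\widetilde G$ be its underlying graph. We write $N_{\widetilde G}(\lambda,\lambda)$ for the coefficient in which both $x^+$ and $x^-$ carry $\lambda(x)$. Lifting the partitions $\mu(e)$ gives
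\begin{equation}\label{lift}
N_{\widetilde G}(\lambda,\lambda)\geq N_G(\lambda).
\end{equation}
By Cauchy's formula, $N_{\widetilde G}(\lambda,\lambda)$ is a multiplicity in the coordinate ring of a representation space of $Q(G)$, namely that of $\bigotimes_xS^{\lambda(x)}V_{x^+}\otimes S^{\lambda(x)}V^*_{x^-}$. We use two theorems on such multiplicities. In the first, $\SI(Q,\beta)_\sigma$ is the space of semi-invariants of weight $\sigma$ and $\langle\cdot,\cdot\rangle_Q$ is the Euler form.

\begin{theorem}[\cite{DW}]\label{DW}
Let $Q$ be a quiver without oriented cycles, $\beta$ a dimension vector with positive entries, and $\sigma$ an integral weight. Suppose that $\SI(Q,\beta)_{r\sigma}\neq0$ for some $r\geq1$. Then there are representations $V$ and $M$ with $\langle\underline{\dim}\,V,\cdot\rangle_Q=\sigma$, $\underline{\dim}\,M=\beta$ and $\Hom_Q(V,M)=\Ext^1_Q(V,M)=0$.
\end{theorem}

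The second is \cite[Theorem 1.5]{BVW} for the quiver $Q(G)$.

\begin{theorem}\label{BVW}
If the $\lambda(x)$ are partitions with at most $n$ parts, then $N_{\widetilde G}(\lambda,\lambda)\neq0$ if and only if $(*)$ holds for all $I\in\cS(n,\dots,n)$.
\end{theorem}

We also need the following form of generic smoothness, which is obtained by stratifying the source into smooth subvarieties.

\begin{lemma}\label{smooth}
Let $f:Z\to Y$ be a morphism of varieties with $Y$ irreducible. There is a dense open $Y_0\subseteq Y$ such that $df_z$ is surjective for every $z\in f^{-1}(Y_0)$.
\end{lemma}

\subsection{Modules over the preprojective algebra}
Fix a graph $\Gamma$. A \emph{module} is a finite-dimensional module over the preprojective algebra of $Q(\Gamma)$. It consists of spaces $X_x^\pm$ and maps
$$a_e:X^+_{h(e)}\to X^-_{t(e)},\qquad b_e:X^-_{h(e)}\to X^+_{t(e)}$$
such that, for every $x$,
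$$\sum_{t(e)=x}a_eb_{\bar e}=0,\qquad\sum_{t(e)=x}b_ea_{\bar e}=0.$$
A module is \emph{nilpotent} if its composition factors are among the one-dimensional modules $S_v$, or equivalently if all long paths act as zero. For a scalar $s$, we obtain $X^s$ from $X$ by multiplying all arrows by $s$.

Put $a_e^*=b_{\bar e}$, $b_{\bar e}^*=a_e$, $\epsilon(a_e)=1$ and $\epsilon(b_e)=-1$. For modules $M,N$ consider the complex $C^0\to C^1\to C^2$ with
$$C^0(M,N)=C^2(M,N)=\bigoplus_v\Hom(M_v,N_v),\qquad C^1(M,N)=\bigoplus_{c:v\to w}\Hom(M_v,N_w),$$
$$(d^0f)_c=cf-fc,\qquad(d^1\xi)_w=\sum_{c\text{ ends at }w}\epsilon(c)(c\,\xi_{c^*}+\xi_c\,c^*).$$
Its cohomology in degrees $0$ and $1$ is $\Hom(M,N)$ and $\Ext^1(M,N)$. We write $Z^1$ and $B^1$ for the cocycles and coboundaries. The formula $\langle\xi,\eta\rangle=\sum_c\epsilon(c)\tr(\xi_c\eta_{c^*})$ defines a skew-symmetric perfect pairing between $C^1(M,N)$ and $C^1(N,M)$, and $\langle\xi,d^0f\rangle=\tr((d^1\xi)f)$. Hence $Z^1(M,N)=B^1(N,M)^\perp$, and
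\begin{align}
\dim Z^1(M,N)&=\dim C^1(M,N)-\dim C^0(M,N)+\hom(N,M),\label{cocycles}\\
\ext(M,N)&=\hom(M,N)+\hom(N,M)-(M,N).\label{CBformula}
\end{align}
Here $(M,N)=2\dim C^0-\dim C^1$ is a symmetric bilinear form in the dimension vectors; see \cite{CB1}. Put $p(X)=1-\frac12(X,X)$, so that $p(S_v)=0$. If $X$ is simple and not nilpotent, then \eqref{CBformula} gives $(X,S_v)\leq0$ for all $v$. Therefore
\begin{equation}\label{negative}
(X,M)\leq0\ \text{ for all }M,\qquad p(X)\geq1.
\end{equation}

The \emph{dual} module $DX$ has spaces $(DX)^\pm_x=(X_x^\mp)^*$, and its arrows $a_e$ and $b_e$ are $a_{\bar e}^T$ and $-b_{\bar e}^T$. A morphism $f=(f^+,f^-):X\to DX$ is \emph{symmetric} if $f^-=(f^+)^T$. A simple module $X$ is \emph{orthogonal} if there is a non-zero symmetric morphism $X\to DX$. No $S_v$ is orthogonal.

For a family of spaces $W=(W_x)$, consider families of maps $A_e:W_{h(e)}\to W^*_{t(e)}$. Let $\cA(W)$ be the space of those with $A_{\bar e}=A_e^T$, and $\cB(W)$ the space of those with $A_{\bar e}=-A_e^T$. These two spaces have the same dimension. Put
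$$\cP(W)=\Big\{(a,b)\in\cA(W)\times\cB(W^*)\ \Big|\ \sum_{t(e)=x}a_eb_{\bar e}=0\text{ for all }x\Big\}.$$
The second module relation follows by transposition. So a point of $\cP(W)$ is a module $M=DM$ with $M^+=W$ and $M^-=W^*$. Every orthogonal simple module is isomorphic to one of this form.

\section{A skew-symmetric matrix}\label{matrix}

Attach to each vertex $x$ of $\Gamma$ two non-zero spaces $W_x$ and $U_x$, of dimensions $n_x$ and $k_x$. Let $R(x)$ be the rectangle with $n_x$ rows and $k_x$ columns, and put $T=\bigoplus_xW_x\otimes U_x$. For $A\in\cA(W)$ and $B\in\cB(U)$, the map
$$\omega=\omega_{A,B}=\sum_eA_e\otimes B_e:T\to T^*$$
is skew-symmetric. The sum is over half-edges. We call $(A,B)$ \emph{general} if it lies in a sufficiently small dense open subset of $\cA(W)\times\cB(U)$.

\begin{theorem}\label{corank}
If $N_\Gamma(rR)\neq0$ for some $r\geq1$, then $\dim\ker\omega_{A,B}\leq\nu(\Gamma)$ for general $(A,B)$.
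\end{theorem}

The proof occupies Sections \ref{selfdual}--\ref{kernel}. The hypothesis is used only through the next lemma.

\begin{lemma}\label{tilde}
If $N_\Gamma(rR)\neq0$ for some $r\geq1$, then $\sum_e\tilde A_e\otimes\tilde B_e$ is invertible for some families $\tilde A_e:W_{h(e)}\to W_{t(e)}^*$ and $\tilde B_e:U_{h(e)}\to U^*_{t(e)}$, on which no symmetry is imposed.
\end{lemma}

\begin{proof}
Put $\beta(x^\pm)=n_x$ and $\sigma(x^\pm)=\pm k_x$. By \eqref{lift}, $\SI(Q(\Gamma),\beta)_{r\sigma}\neq0$. Take $V$ and $M=\tilde A$ as in Theorem \ref{DW}. Since $\Hom(V,M)=0$, the representation $V$ has no simple summand at a sink. Its minimal projective resolution is therefore
$$0\to\bigoplus_xP_{x^-}^{k_x}\to\bigoplus_xP_{x^+}^{k_x}\to V\to0,$$
where $P_v$ is the indecomposable projective at $v$. Applying $\Hom(-,M)$ gives an invertible map of the required form.
\end{proof}

Conversely, the rank of $\omega$ produces non-zero coefficients.

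\begin{lemma}\label{rank}
If some $\omega_{A,B}$ has rank $s$, then there are partitions $\rho(x)\subseteq R(x)$ with $|\rho|=s$ and $N_\Gamma(\rho)\neq0$.
\end{lemma}

\begin{proof}
Fix $B$. Then $A\mapsto\omega_{A,B}^{s/2}\in\bigwedge^sT^*$ is a non-zero polynomial map, equivariant for $\prod_x\GL(W_x)$. So $\bigwedge^sT$ and $\CC[\cA(W)]$ have a common irreducible constituent $\bigotimes_xS^{\rho(x)}W_x$. By Cauchy's formulas, the constituents of $\bigwedge^sT$ satisfy $\rho(x)\subseteq R(x)$ and $|\rho|=s$, and the multiplicity in $\CC[\cA(W)]$ is $N_\Gamma(\rho)$.
\end{proof}

\section{Counting self-dual modules}\label{selfdual}

The next lemma is a self-dual version of the dimension estimates of Lusztig \cite{Lu} and Crawley-Boevey \cite[Section 6]{CB2}.

\begin{lemma}\label{count}
Let $\cP'\subseteq\cP(W)$ be the set of modules with a given list of composition factors, none of them orthogonal. Let $\pi$ run over the distinct sets $\{X,DX\}$ of isomorphism classes of non-nilpotent factors, and put $p_\pi=p(X)$. Then
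$$\dim\cP'\leq\dim\cA(W)-\sum_\pi p_\pi.$$
\end{lemma}

\begin{proof}
Divide $\cP'$ into finitely many constructible strata according to the numbers $\hom(X,M)$, with $X$ simple. For a stratum $\cU$ and $M\in\cU$, put
$$d(\cU)=\dim\cU-\dim\cA(W),\qquad m_\pi(\cU)=\max\{1,\hom(X,M),\hom(DX,M)\}.$$
Put $m_\pi(\cU)=0$ if $\pi$ does not occur in $M$. We prove by induction on $\dim W$ that
\begin{equation}\label{potential}
d(\cU)+\sum_\pi m_\pi(\cU)\leq\sum_{\pi\text{ occurring in }M}(1-p_\pi).
\end{equation}
This implies the lemma, and it is trivial for $W=0$.

Choose a simple module $X$ that embeds in the modules of $\cU$. If $X$ is not nilpotent, we may assume that $\hom(X,M)=m_{\{X,DX\}}(\cU)$, after replacing $X$ by $DX$ if necessary. The pairs consisting of $M\in\cU$ and a submodule isomorphic to $X$ form a set of dimension $\dim\cU+\hom(X,M)-1$. For such a submodule, the composite $X\to M=DM\to DX$ is symmetric, hence zero. So $X\subseteq X^\perp$, and $M'=X^\perp/X$ is a point of $\cP(W')$ for a smaller family $W'$. We count the pairs for which $M'$ lies in a given stratum $\cU'$.

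Let $f,g,n'$ be the dimension vectors of $X^+,X^-,W'$. Put $f\cdot g=\sum_xf_xg_x$ and $[f,g]=\sum_ef_{t(e)}g_{h(e)}$. The flag $X^+\subseteq(X^-)^\perp\subseteq W$ depends on $(f+g)\cdot n'+f\cdot g$ parameters. Fix the flag and split it. The arrows of $M$ are then block triangular, with diagonal blocks $X,M',DX$, and they are determined by the following data.
\begin{itemize}
\item The structure on $X$, in an orbit of dimension $f\cdot f+g\cdot g-1$.
\item The module $M'\in\cU'$.
\item A cocycle in $Z^1(M',X)$. By \eqref{cocycles}, this space has dimension $[f+g,n']-(f+g)\cdot n'+\hom(X,M')$.
\item The corner blocks $(\alpha,\beta)\in\cA((X^-)^*)\times\cB((X^+)^*)$, in a space of dimension $\frac12[f,f]+\frac12[g,g]$.
\end{itemize}
The only remaining relations are the $f\cdot g$ entries of the corner of $\sum a_eb_{\bar e}$. They are affine equations in $(\alpha,\beta)$, with linear part
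$$(\alpha,\beta)\mapsto\Big(\sum_{t(e)=x}a_e\beta_{\bar e}-\alpha_eb_e^T\Big)_x,$$
where $a,b$ are now the arrows of $X$. A family $u_x:X_x^-\to(X_x^+)^*$ annihilates the image under the trace pairing if and only if
$$u_{t(e)}a_e=a_{\bar e}^Tu_{h(e)}^T\quad\text{and}\quad u_{t(e)}^Tb_e=-b_{\bar e}^Tu_{h(e)}\qquad\text{for all }e.$$
This says that $(u^T,u):X\to DX$ is a symmetric morphism, so $u=0$. The $f\cdot g$ equations are therefore independent.

Now add up, using $p(X)=1-f\cdot f-g\cdot g+[f,g]$ and
$$\dim\cA(W)-\dim\cA(W')=[f+g,n']+\tfrac12[f,f]+\tfrac12[g,g]+[f,g].$$
For some stratum $\cU'$ we obtain
\begin{equation}\label{step}
d(\cU)+\hom(X,M)\leq d(\cU')+\hom(X,M')+1-p(X).
\end{equation}

If $Y$ is simple and isomorphic to neither $X$ nor $DX$, then $\Hom(Y,M)$ embeds in $\Hom(Y,M')$. So $m_\pi(\cU)\leq m_\pi(\cU')$ for $\pi\neq\{X,DX\}$. If $X$ is nilpotent, then $\Ext^1(X,X)=0$, so $\hom(X,M')\leq\hom(X,M)-1$ and \eqref{step} gives $d(\cU)\leq d(\cU')$. Otherwise \eqref{step} gives, for $\pi=\{X,DX\}$,
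$$d(\cU)+m_\pi(\cU)\leq d(\cU')+m_\pi(\cU')+1-p_\pi.$$
Since $1-p_\pi\leq0$, the inequality \eqref{potential} follows from the induction hypothesis in both cases.
\end{proof}

Part (1) of the next proposition is analogous to the fact that a general vector bundle on a curve is very stable \cite{La}.

\begin{proposition}\label{general}
Let $(A,B)\in\cA(W)\times\cB(U)$ be general.
\begin{enumerate}
\item If $(A,b)\in\cP(W)$ is nilpotent, then $b=0$. If $(a,B)\in\cP(U^*)$ is nilpotent, then $a=0$.
\item Suppose that $(A,b)\in\cP(W)$ and $(a,B)\in\cP(U^*)$ have the same non-nilpotent composition factors, and that none of these is orthogonal. Then both modules are nilpotent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{count}, the nilpotent modules in $\cP(W)$ form a set of dimension at most $\dim\cA(W)$. The subset where $b\neq0$ is stable under scaling $b$, so it does not dominate $\cA(W)$. The second statement is proved in the same way.

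(2) Fix dimension vectors $\beta_1,\dots,\beta_l$ with $l\geq1$; only finitely many choices are relevant. Consider the constructible set of tuples $(X_1,\dots,X_l,A,B)$ with the following properties. Each $X_i$ is a simple module structure on fixed spaces of dimension $\beta_i$, and is neither nilpotent nor orthogonal. The sets $\{X_i,DX_i\}$ are distinct up to isomorphism. For some $b$ and $a$, the non-nilpotent factors of both $(A,b)$ and $(a,B)$ are exactly the $X_i$ and $DX_i$.

Put $o=\sum_i(\beta_i\cdot\beta_i-1)$. By \eqref{cocycles}, the tuples $(X_i)$ vary in a set of dimension at most $o+2\sum p(X_i)$. For fixed $(X_i)$, Lemma \ref{count} confines each of $A$ and $B$ to a set of codimension at least $\sum p(X_i)$. So our set has dimension at most $o+\dim\cA(W)+\dim\cB(U)$.

A non-empty fibre over $(A,B)$ is stable under base change in the $X_i$, and these orbits have dimension $o$. It is also stable under $(X_i)\mapsto(X_i^s)$ for $s\neq0$, because $(A,s^2b)\cong(A,b)^s$ and $(s^2a,B)\cong(a,B)^s$. By Burnside's theorem some oriented cycle of positive length has non-zero trace on $X_1$. Thus the $X_1^s$ lie in infinitely many isomorphism classes, and the fibre has dimension at least $o+1$. Hence the projection to $\cA(W)\times\cB(U)$ is not dominant.
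\end{proof}

\section{Extensions between composition factors}\label{extensions}

We need a normal form for modules. It is an algebraic version of the slice in \cite[Section 4]{CB2}. Fix pairwise non-isomorphic simple modules $X_1,\dots,X_l$, and consider only modules whose composition factors are among them. Let $J$ be the set of $i$ for which $X_i$ is not nilpotent. Choose decompositions
$$C^1(X_i,X_j)=B^1_{ij}\oplus H_{ij}\oplus L_{ij}$$
such that $B^1_{ij}\oplus H_{ij}=Z^1(X_i,X_j)$ and $\langle L_{ij},H_{ji}\oplus L_{ji}\rangle=0$. This is possible because the pairing is skew-symmetric and perfect, and $Z^1=(B^1)^\perp$. Then $L_{ij}$ pairs perfectly with $B^1_{ji}$. Choose also a complement $O_{ij}$ to $\Hom(X_i,X_j)$ in $C^0(X_i,X_j)$.

Split a composition series of a module $M$. The underlying space becomes $\bigoplus_iX_i\otimes M_i$, and the spaces $M_i$ have bases whose union is numbered by the steps of the series. The arrows of $M$ are those of the semisimple module $\bigoplus X_i\otimes M_i$ plus a cochain $w_M$ that strictly lowers the numbering. For two such modules,
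$$C^k(M,N)=\bigoplus_{i,j}C^k(X_i,X_j)\otimes\Hom(M_i,N_j),$$
and we obtain subspaces $O\subseteq C^0$ and $H,L\subseteq C^1$ by tensoring. Grade these spaces by the difference of the numberings. Then $d^0$ is the differential of the semisimple modules plus terms of strictly negative degree.

Conjugating $M$ by $1+g$, with $g$ homogeneous of negative degree, changes $w_M$ in that degree by a coboundary for the semisimple module, and otherwise only in lower degrees. We can therefore arrange, one degree at a time, that $w_M\in H\oplus L$. We then say that $M$ is in \emph{normal form}. Put
$$E_J(M,N)=\bigoplus_{i\in J}\Hom(M_i,N_i),\qquad H_J(M,N)=\bigoplus_{i,j\in J}H_{ij}\otimes\Hom(M_i,N_j).$$
Write $\xi_J$ for the component in $H_J$ of a cochain $\xi\in H\oplus L$. Define $\partial:E_J\to H_J$ by $\partial g=(w_N)_J\,g-g\,(w_M)_J$.

\begin{lemma}\label{normal}
Let $M$ and $N$ be in normal form.
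\begin{enumerate}
\item If $d^0g\in H\oplus L$, then $g=\bigoplus\id\otimes g_i$ and $(d^0g)_J=\partial((g_i)_{i\in J})$. In particular every morphism $M\to N$ has this form.
\item Every $\eta\in H_J(M,N)$ orthogonal to $\partial E_J(N,M)$ is equal to $\xi_J$ for some cocycle $\xi\in H\oplus L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $O\to C^1/(H\oplus L)$ induced by $d^0$ is triangular with invertible diagonal, hence bijective. For $g=\bigoplus\id\otimes g_i$ we have $d^0g=w_Ng-gw_M\in H\oplus L$. These two facts prove (1).

The first fact, applied to $(N,M)$, gives $\eta'\in L$ such that $\xi=\eta+\eta'$ is orthogonal to $d^0O$. For $g=\bigoplus\id\otimes g_i\in C^0(N,M)$ we have $\langle\xi,d^0g\rangle=\langle\eta,\partial((g_i)_{i\in J})\rangle=0$, since $L$ is orthogonal to $H\oplus L$. Thus $\xi$ is orthogonal to all coboundaries, so it is a cocycle.
\end{proof}

Call a morphism \emph{almost invertible} if its kernel and cokernel are nilpotent. In normal form this means that $g_i$ is bijective for all $i\in J$.

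\begin{proposition}\label{separate}
Let $u,u':F\to F'$ and $v,v':E\to E'$ be morphisms and let $c\neq c'$ be scalars. Suppose that $u$, $v$, all $u'-su$ with $s\neq c$, and all $v'-sv$ with $s\neq c'$ are almost invertible. Suppose also that
$$u'\xi v-u\xi v'\in B^1(E,F')\qquad\text{for every }\xi\in Z^1(E',F).$$
If $X$ and $X'$ are non-nilpotent composition factors of $F$ and $E$ respectively, then $(X,X')=0$ and $X\not\cong X'$.
\end{proposition}

\begin{proof}
Put all four modules in normal form, and set
$$q=\sum_{i\in J}\dim E_i\dim F_i,\qquad z=\sum_{i,j\in J}\dim E_i\dim F_j\,(X_i,X_j).$$
By \eqref{negative} every term of $z$ is at most $0$. By \eqref{CBformula}, $\dim H_J(E',F)=2q-z$. The elements $\eta$ of this space that are orthogonal to $\partial E_J(F,E')$ form a subspace of dimension at least $q-z$. For these $\eta$, Lemma \ref{normal} and the hypothesis give
$$u'\eta v-u\eta v'\in\partial E_J(E,F').$$
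The left side equals $u\big((u^{-1}u')\eta-\eta(v'v^{-1})\big)v$. On the spaces indexed by $J$, the only eigenvalue of $u^{-1}u'$ is $c$ and the only eigenvalue of $v'v^{-1}$ is $c'$. So the left side is an injective function of $\eta$. Hence $q-z\leq q-\dim\ker\partial$. It follows that every term of $z$ vanishes, which is the first assertion, and that $\partial$ is injective on $E_J(E,F')$.

Suppose that $X_i$, with $i\in J$, occurs in both $E$ and $F$. By the first assertion, $H_{ij}=H_{ji}=0$ for every other $j\in J$ such that $X_j$ occurs in $E$ or $F$. Let $g_i$ send the last basis vector of $E_i$ to the first basis vector of $F'_i$, and the other basis vectors to zero. Then $\partial g_i=0$, a contradiction.
\end{proof}

\section{The kernel of the general matrix}\label{kernel}

Let $(A,B)$ be general and put $K=\ker\omega$. We view $\psi\in T$ as a family of maps $\psi_x:U_x^*\to W_x$. Then $\psi\in K$ if and only if
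\begin{equation}\label{kerneleq}
\sum_{t(e)=x}A_e\psi_{h(e)}B_{\bar e}=0\qquad\text{for all }x.
\end{equation}
We omit vertex subscripts when the half-edge determines them.

\subsection{The modules attached to a kernel vector}
Let $\delta\omega$ be the derivative of $\omega$ in a direction $(\delta A,\delta B)\in\cA(W)\times\cB(U)$. By varying one edge at a time, we see that two elements $\psi,\chi\in T$ satisfy $\langle\chi,\delta\omega\,\psi\rangle=0$ in all directions if and only if
\begin{equation}\label{commute}
\chi^TA_e\psi=\psi^TA_e\chi,\qquad\chi B_e\psi^T=\psi B_e\chi^T\qquad\text{for all }e.
\end{equation}
The rank of $\omega$ is constant near $(A,B)$, so the kernels form a vector bundle and $\delta\omega\,K\subseteq\im\omega=K^\perp$. Hence \eqref{commute} holds for all $\psi,\chi\in K$.

For $\psi\in K$, equation \eqref{kerneleq} gives the following modules.
$$\begin{array}{c|cccc}
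&+&-&a_e&b_e\\ \hline
Y(\psi)&U^*&W^*&A_e\psi&B_e\psi^T\\
Y_W(\psi)&W&W^*&A_e&\psi B_e\psi^T\\
Y_U(\psi)&U^*&U&\psi^TA_e\psi&B_e\\
DY(\psi)&W&U&\psi^TA_e&\psi B_e
\end{array}$$
Note that $Y_W(\psi)\in\cP(W)$ and $Y_U(\psi)\in\cP(U^*)$. The pairs $(\psi,\id)$ and $(\id,\psi^T)$ define morphisms from $Y(\psi)$ to $Y_W(\psi)$ and to $Y_U(\psi)$. Their kernels and cokernels are supported on vertices of one sign, so they are almost invertible. Thus these three modules have the same non-nilpotent composition factors. By \eqref{commute}, every $\chi\in K$ defines a symmetric morphism $(\chi,\chi^T):Y(\psi)\to DY(\psi)$, which we again call $\chi$.

\begin{lemma}\label{factors}
There are non-nilpotent simple modules $X_j$ and non-zero linear forms $\ell_j$ on $K$ with the following properties, for every $\psi\in K$.
\begin{enumerate}
\item The non-nilpotent composition factors of $Y(\psi)$ are the $X_j^{\ell_j(\psi)}$ with $\ell_j(\psi)\neq0$.
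\item In the quotient of the category of modules by the nilpotent modules, $\psi:Y(\psi)\to DY(\psi)$ is invertible. For $\chi\in K$, the endomorphism $\psi^{-1}\chi$ preserves a composition series and acts on the $j$-th factor by $\ell_j(\chi)/\ell_j(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the spaces $U_x^*,W_x,W_x^*,U_x$, with the maps $A_e$, $B_e$ and $\chi_x,\chi_x^T$ for all $\chi\in K$, as a representation of a quiver. Choose a composition series of it. Let $(S_1,S_2,S_3,S_4)$ be a factor, with induced maps $\chi':S_1\to S_2$ and $\chi'':S_3\to S_4$. By \eqref{commute}, for each $\psi\in K$ both
$$(\ker\psi',\ K\ker\psi',\ \ker\psi'',\ K\ker\psi'')$$
and
$$(\{s\mid Ks\subseteq\im\psi'\},\ \im\psi',\ \{s\mid Ks\subseteq\im\psi''\},\ \im\psi'')$$
are subrepresentations. So $\psi'\oplus\psi''$ is either zero or bijective.

If $K$ acts by zero on the factor, then the corresponding subquotients of $Y(\psi)$ and $DY(\psi)$ have zero arrows, so they are nilpotent. Otherwise some $\psi_0$ acts bijectively. For each $\psi$ there is a scalar $\ell(\psi)$ such that $\psi-\ell(\psi)\psi_0$ does not act bijectively, and hence acts by zero. This defines a linear form $\ell$.

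Let $X$ be the subquotient of $Y(\psi_0)$ on $(S_1,S_3)$. A submodule $(N_1,N_3)$ of $X$ gives a subrepresentation $(N_1,\psi_0'N_1,N_3,\psi_0''N_3)$, so $X$ is simple. If $X$ were one-dimensional, then $(0,S_2,0,S_4)$ would be a proper non-zero subrepresentation. So $X$ is not nilpotent. The corresponding subquotient of $Y(\psi)$ is $X^{\ell(\psi)}$. On it, $\chi$ induces $\ell(\chi)$ times an isomorphism onto the corresponding subquotient of $DY(\psi)$. Both statements follow.
\end{proof}

\subsection{Orthogonal factors and odd cycles}

\begin{lemma}\label{classes}
Suppose that $\ell_i$ and $\ell_j$ are not proportional. Then $(X_i,X_j)=0$, and $X_i^{\ell_i(\psi)}\not\cong X_j^{\ell_j(\psi)}$ whenever $\ell_i(\psi)\ell_j(\psi)\neq0$.
\end{lemma}

\begin{proof}
Fix such a $\psi$ and put $Y=Y(\psi)$. Choose $\chi\in K$ so that $c=\ell_i(\chi)/\ell_i(\psi)$ and $c'=\ell_j(\chi)/\ell_j(\psi)$ are different.

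Let $\zeta=(\delta A,\delta B)\in\cA(W)\times\cB(U)$, viewed as an element of $C^1(DY,Y)$. The cocycle condition on $\zeta$ says exactly that $\delta\omega\,\psi=0$. Assume that it holds. Over $\CC[\varepsilon]/(\varepsilon^2)$, the kernel for $(A+\varepsilon\,\delta A,B+\varepsilon\,\delta B)$ then contains $\psi$ and some $\chi+\varepsilon\chi_1$. The identities \eqref{commute} hold on the whole kernel bundle, so they hold for this pair. Their coefficients of $\varepsilon$ read
\begin{equation}\label{coboundary}
\chi\zeta\psi-\psi\zeta\chi=d^0(\chi_1,\chi_1^T)\in B^1(Y,DY).
\end{equation}

In the quotient category, $Y$ is the direct sum of the generalized eigenspaces of $\theta=\psi^{-1}\chi$. Let $F,E\subseteq Y$ be submodules of minimal dimension representing those for $c$ and $c'$, with inclusions $\iota_F,\iota_E$. By minimality, $F$ and $E$ have no non-zero nilpotent quotients. Since $\psi$ and $\chi$ are symmetric, $\psi\theta=(D\theta)\psi$. So in the quotient category $\psi$ and $\chi$ are block diagonal for the eigenspace decomposition. The induced morphisms $E\to DF$ therefore have nilpotent image, and so they are zero. Moreover, the restrictions $u,u':F\to DF$ and $v,v':E\to DE$ of $\psi,\chi$ satisfy the invertibility hypotheses of Proposition \ref{separate}.

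Let $\xi\in Z^1(DE,F)$ and put $\hat\xi=\iota_F\,\xi\,D\iota_E\in Z^1(DY,Y)$. The dual extension is given by the cocycle $D\hat\xi=\iota_E\,(D\xi)\,D\iota_F$, with components $\hat\xi_{a_{\bar e}}^T$ and $-\hat\xi_{b_{\bar e}}^T$. Thus $\zeta=\hat\xi+D\hat\xi$ is a cocycle in $\cA(W)\times\cB(U)$. Compose \eqref{coboundary} with $\iota_E$ and $D\iota_F$. The terms containing $D\hat\xi$ vanish, and we obtain $u'\xi v-u\xi v'\in B^1(E,DF)$. Now Proposition \ref{separate} applies, because $X_i^{\ell_i(\psi)}$ occurs in $F$ and $X_j^{\ell_j(\psi)}$ occurs in $E$.
\end{proof}

\begin{proposition}\label{codim}
The forms $\ell_j$ for which $X_j$ is orthogonal span a space of dimension at most $\nu(\Gamma)$.
\end{proposition}

\begin{proof}
An orthogonal $X_j$ has the same dimension $f_j(x)$ at $x^+$ and $x^-$. Let $\Omega_j$ be the subgraph of $\Gamma$ induced on the support of $f_j$. Its double cover is connected, since $X_j$ is simple. So $\Omega_j$ is connected and contains an odd cycle. It suffices to show that if $X_i,X_j$ are orthogonal and $\ell_i,\ell_j$ are not proportional, then $\Omega_i$ and $\Omega_j$ are disjoint and not joined by an edge.

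Suppose otherwise. By \eqref{negative}, $2f_i(x)\leq\sum_{t(e)=x}f_i(h(e))$ for all $x$. Since $(X_i,X_j)=0$, equality holds for $x\in\Omega_j$. So every vertex of $\Omega_j$ with a neighbor in $\Omega_i$ lies in $\Omega_i$. By connectedness and symmetry, $\Omega_i=\Omega_j$. Sum the equalities over the vertices of an odd cycle $C\subseteq\Omega_i$. The half-edges of $C$ already contribute $2\sum_{x\in C}f_i(x)$ to the right side, so $\Omega_i=\Omega_j=C$.

We now classify the orthogonal simple modules $X=(a,b)\in\cP(X^+)$ with support $C$. Orient $C$, so that each vertex $x$ has one forward half-edge $e$ and one backward half-edge $e'$. By the relations, the maps $a_eb_{\bar e}$ on $X_x^-$ and $b_{e'}a_{\bar e'}$ on $X_x^+$ define an endomorphism of $X$. It is a scalar $z$.

If $z=0$, the images of the forward arrows span a submodule on which the backward arrows vanish. Then all forward arrows or all backward arrows of $X$ vanish. These two families are transposes of each other up to sign, so both vanish, which is absurd. Hence $z\neq0$, all arrows are invertible, and $b_{\bar e}=\pm za_e^{-1}$. An eigenvector of the monodromy around the double cover of $C$ spans a submodule, so all the spaces $X_x^\pm$ are lines. Since $C$ is odd, we can rescale them so that every $a_e$ equals $1$. Thus $X$ is determined by $z$, and $X^s$ corresponds to $s^2z$.

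Let $z_i,z_j$ be the scalars of $X_i,X_j$. As $\ell_i$ and $\ell_j$ are linearly independent, there is $\psi\in K$ with $\ell_i(\psi)^2z_i=\ell_j(\psi)^2z_j\neq0$. Then $X_i^{\ell_i(\psi)}\cong X_j^{\ell_j(\psi)}$, contrary to Lemma \ref{classes}.
\end{proof}

\subsection{Nilpotent kernel vectors}
The last step follows Schofield's analysis of a general morphism \cite{S}.

\begin{proposition}\label{nilpotent}
Suppose that $Y(\psi)$ is nilpotent for some non-zero $\psi\in K$. Then $\sum_e\tilde A_e\otimes\tilde B_e$ is singular for all families $\tilde A,\tilde B$ as in Lemma \ref{tilde}.
\end{proposition}

\begin{proof}
The modules $Y_W(\psi)$ and $Y_U(\psi)$ are nilpotent, so Proposition \ref{general}(1) gives
\begin{equation}\label{isotropic}
\psi B_e\psi^T=0,\qquad\psi^TA_e\psi=0.
\end{equation}
Put $I_x=\im\psi_x\subseteq W_x$ and $I'_x=\im\psi_x^T\subseteq U_x$. Put $\hat I_x=\sum_{t(e)=x}A_eI_{h(e)}\subseteq W_x^*$ and $\hat I'_x=\sum_{t(e)=x}B_eI'_{h(e)}\subseteq U_x^*$. Then $\omega$ maps
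$$T_1=\bigoplus_x(I_x\otimes U_x+W_x\otimes I'_x)\quad\text{into}\quad T_2=\bigoplus_x(\hat I_x\otimes U_x^*+W_x^*\otimes\hat I'_x).$$

We claim that $\omega(T_1)=T_2$. The space $T_1$ is the tangent space at $\psi$ to the variety of families with the same ranks as $\psi$. Apply Lemma \ref{smooth} to the variety of triples $(A,B,\psi)$ with these ranks and with $\omega\psi=0$. It gives $\delta\omega\,\psi\in\omega(T_1)$ in every direction. So any $\chi\in T$ that annihilates $\omega(T_1)$ satisfies \eqref{commute}. Put
$$a_e=\chi^TA_e\psi=\psi^TA_e\chi,\qquad b_e=\chi B_e\psi^T=\psi B_e\chi^T.$$
By \eqref{kerneleq}, $(a,B)\in\cP(U^*)$ and $(A,b)\in\cP(W)$. By \eqref{isotropic}, all composites $aBa$ and $bAb$ vanish, so both modules are nilpotent. Proposition \ref{general}(1) gives $a=0$ and $b=0$, which means that $\chi$ annihilates $T_2$. This proves the claim. Since $\psi\in T_1\cap K$, we conclude that $\dim T_1>\dim T_2$.

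Next we show that every family $\tilde A$ has subspaces of the same dimensions as $I_x,\hat I_x$ with $\tilde A_eI_{h(e)}\subseteq\hat I_{t(e)}$. The triples $(\tilde A,I,\hat I)$ form a vector bundle over a product of Grassmannians, and the projection to $\tilde A$ is proper. It suffices to show that its differential at $(A,I,\hat I)$ is onto. Let $\delta\tilde A\mapsto\sum_e\tr(\delta\tilde A_eb_{\bar e})$ be a functional vanishing on the image of the differential. This image contains three kinds of vectors.
\begin{itemize}
\item It contains the families that map $I$ into $\hat I$. Hence each $b_e$ kills $\hat I$ and has image in $I$, so that all composites $bAb$ vanish.
\item It contains the infinitesimal base changes. Hence $\sum_{t(e)=x}A_eb_{\bar e}=0$.
\item It contains $\cA(W)$, by Lemma \ref{smooth} applied to the triples with $\tilde A\in\cA(W)$. Hence $b\in\cB(W^*)$.
\end{itemize}
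So $(A,b)\in\cP(W)$ is nilpotent, and $b=0$ by Proposition \ref{general}(1).

The same argument, with $\cP(U^*)$ in place of $\cP(W)$, shows that every $\tilde B$ has subspaces of the same dimensions as $I'_x,\hat I'_x$ with $\tilde B_eI'_{h(e)}\subseteq\hat I'_{t(e)}$. Therefore $\sum_e\tilde A_e\otimes\tilde B_e$ maps a space of dimension $\dim T_1$ into a space of dimension $\dim T_2$, and it is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
Suppose that $\dim K>\nu(\Gamma)$. By Proposition \ref{codim}, there is a non-zero $\psi\in K$ with $\ell_j(\psi)=0$ whenever $X_j$ is orthogonal. By Lemma \ref{factors}, $Y(\psi)$ has no orthogonal composition factor. Proposition \ref{general}(2), applied to $Y_W(\psi)$ and $Y_U(\psi)$, shows that $Y(\psi)$ is nilpotent. Now Proposition \ref{nilpotent} contradicts Lemma \ref{tilde}.
\end{proof}

\section{Proofs of the main results}\label{proofs}

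For two partitions, let $\Delta(\kappa,\kappa')$ be the number of boxes lying in exactly one of them. For families of partitions we add these numbers over the vertices.

\begin{proof}[Proof of Theorem \ref{bound}]
Deleting the vertices with $\lambda(x)=\emptyset$ changes none of the coefficients in question and does not increase $\nu$. So we assume that there are no such vertices.

\emph{Reduction to rectangles.} For each vertex $x$ put $\kappa_0=\lambda(x)$. Given $\kappa_j\neq\emptyset$, let $R_j$ be the smallest rectangle containing it, and let $\kappa_{j+1}$ be its complement in $R_j$, rotated by $180^\circ$. The number of rows drops at each step, so $\kappa_{l+1}=\emptyset$ for some $l\geq0$. Attach to $x=x_0$ a new path $x_0,x_1,\dots,x_l$, and put $R(x_j)=R_j$. Doing this for every $x$ gives a graph $\Gamma$ with $\nu(\Gamma)=\nu(G)$.

We have $c^{rR_j}_{r\kappa_j,r\kappa_{j+1}}=1$. Labelling the edge $x_{j-1}x_j$ by $r\kappa_j$ therefore shows that $N_\Gamma(rR)\neq0$. By Theorem \ref{corank} and Lemma \ref{rank}, there are $\rho(y)\subseteq R(y)$ with $N_\Gamma(\rho)\neq0$ and $|R|-|\rho|\leq\nu(G)$.

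\emph{Return to $G$.} Choose a non-zero term of $N_\Gamma(\rho)$. On the path at $x$, let $\kappa'_j$ be the label of $x_{j-1}x_j$, and put $\kappa'_{l+1}=\emptyset$. There is a partition $\kappa_0'$ that occurs in the product of the Schur functions on the half-edges of $G$ at $x$ and satisfies $c^{\rho(x)}_{\kappa'_0,\kappa'_1}\neq0$. Put $\lambda^\circ(x)=\kappa'_0$. Then $N_G(\lambda^\circ)\neq0$.

For $0\leq j\leq l$ we have $c^{\rho(x_j)}_{\kappa'_j,\kappa'_{j+1}}\neq0$ with $\rho(x_j)\subseteq R_j$. So $\kappa'_j$ is contained in the rotated complement of $\kappa'_{j+1}$ in $R_j$, and it misses exactly $|R_j|-|\rho(x_j)|$ of its boxes. Taking complements preserves $\Delta$. Hence
$$\Delta(\kappa'_j,\kappa_j)\leq\Delta(\kappa'_{j+1},\kappa_{j+1})+|R_j|-|\rho(x_j)|.$$
Summing over all paths gives $\Delta(\lambda^\circ,\lambda)\leq\nu(G)$.

\emph{Removing extra boxes.} Suppose that $\lambda^\circ(x)\not\subseteq\lambda(x)$ for some $x$. Fix a non-zero term $\mu$ of $N_G(\lambda^\circ)$, and remove from $\lambda^\circ(x)$ a corner box that is not in $\lambda(x)$. The adjoint of multiplication by $s_{(1)}$ is a derivation. So the new partition occurs in the product at $x$ after one factor $s_{\mu(e)}$ is replaced by $s_{\mu^-}$, where $\mu^-$ is $\mu(e)$ with a box removed. Since $s_{(1)}s_{\mu^-}-s_{\mu(e)}$ is Schur positive, we can make the same replacement on $\bar e$ at the cost of removing one box from the partition at $h(e)$. The resulting family still has $N_G\neq0$. Its size is smaller, and its distance $\Delta$ from $\lambda$ is no larger. Repeating this step, we reach $\lambda^\circ\subseteq\lambda$.

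\emph{Sharpness.} Take $k$ odd cycles that are pairwise disjoint and not joined by an edge. Put $\lambda(x)=(1)$ on their vertices and $\lambda(x)=\emptyset$ elsewhere. Labelling the edges of these cycles by $(1)$ shows that $N_G(2\lambda)\neq0$. If $\lambda^\circ\subseteq\lambda$ and $N_G(\lambda^\circ)\neq0$, then $\lambda^\circ$ has even size on each of the cycles. So $|\lambda|-|\lambda^\circ|\geq k$, and we may take $k=\nu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
The implication $N_G(\lambda)\neq0\Rightarrow N_G(r\lambda)\neq0$ always holds, because the triples with non-zero Littlewood-Richardson coefficient form a semigroup. Suppose that $\nu(G)\leq1$, that $|\lambda|$ is even, and that $N_G(r\lambda)\neq0$. The family $\lambda^\circ$ of Theorem \ref{bound} has even size, so it equals $\lambda$. This argument does not use that $G$ is connected. If $\nu(G)\geq2$, the sharpness example with $k=2$ violates (2).
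\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let the $\lambda(x)$ be partitions. If $N_G(r\lambda)\neq0$ for some $r$, then $(*)$ holds by \eqref{lift} and Theorem \ref{BVW}. Conversely, if $(*)$ holds, then $N_{\widetilde G}(\lambda,\lambda)$ has a non-zero term, with a label $\mu(e)$ on each arrow $a_e$. By the semigroup property, the labels $\mu(e)+\mu(\bar e)$ show that $N_G(2\lambda)\neq0$. Thus (2) holds if and only if $N_G(r\lambda)\neq0$ for some $r$.

By Klyachko's theorem \cite{Kl,F}, the spectra of Hermitian matrices $P_1,\dots,P_d$ and of their sum form a rational polyhedral cone. A rational point lies in this cone if and only if some positive multiple of it has non-zero tensor product multiplicity. So the solutions of Problem \textbf{Q3} form a projection of a rational polyhedral cone, and its rational points are those $\lambda$ with $N_G(r\lambda)\neq0$ for some $r$. Conditions (1) and (2) therefore define rational polyhedral cones with the same rational points, and they are equivalent.

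If $\nu(G)\leq1$, the equivalence of (3) and (4) now follows from the proof of Theorem \ref{sat}. The equivalence of (4) and (5) is Klein's theorem, applied to each step of each filtration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Taking images breaks \eqref{periodic} into short exact sequences $0\to L_{i-1}\to M_i\to L_i\to0$ for $i\in\ZZ/m$, and such sequences can be spliced back together. This is Problem \textbf{Q1} for $C_m$, and $\nu(C_m)\leq1$.
\end{proof}

\section{Final remarks}\label{final}

The complete graph $K_m$ has a representation theoretic meaning. Write $[s_\kappa]$ for the universal orthogonal or symplectic character indexed by $\kappa$, and extend the bracket linearly. The Newell-Littlewood rule \cite{Ko} reads $[f][g]=\sum_\mu[(s_\mu^\perp f)(s_\mu^\perp g)]$, where $s_\mu^\perp$ is adjoint to multiplication by $s_\mu$. Iterating it shows that $N_{K_m}(\lambda)$ is the dimension of the space of invariants in the tensor product of the $m$ representations with highest weights $\lambda(1),\dots,\lambda(m)$, when the rank is large. Since $\nu(K_m)\leq1$, these stable multiplicities are saturated, subject to $|\lambda|$ being even, for any number of factors. For three factors this is Min's theorem. A recent preprint \cite{O} gives a proof of saturation for three factors for $\operatorname{Spin}(2n)$ in every rank, by a different method based on paths.

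We leave two questions open.

\textbf{Problem 1.} Describe the set $\{\lambda\mid N_G(\lambda)\neq0\}$ exactly when $\nu(G)\geq2$.

For one-row partitions this is done by Tutte's factor theorem. In general, Theorem \ref{bound} determines the set only up to $\nu(G)$ boxes.

\textbf{Problem 2.} Find an explicit minimal sublist of the inequalities $(*)$.

Our list is redundant. For the triangle a minimal list is given in \cite{GORY}.

\begin{thebibliography}{GORY}
\bibitem[BVW]{BVW} V.~Baldoni, M.~Vergne and M.~Walter, \emph{Horn conditions for quiver subrepresentations and the moment map}, Pure Appl. Math. Q. 19 (2023), 1687--1731; arXiv:1901.07194.
\bibitem[C1]{C1} C.~Chindris, \emph{Quivers, long exact sequences and Horn type inequalities}, J. Algebra 320 (2008), 128--157; arXiv:math/0410423.
\bibitem[C2]{C2} C.~Chindris, \emph{Quivers, long exact sequences and Horn type inequalities II}, Glasg. Math. J. 51 (2009), 201--217.
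\bibitem[Co]{Co} B.~Collins, \emph{Generalized Littlewood-Richardson coefficients for branching rules of $\GL(n)$ and extremal weight crystals}, Algebr. Comb. 3 (2020), 1365--1400.
\bibitem[CB1]{CB1} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000), 1027--1037.
\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{Normality of Marsden-Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.
\bibitem[DW]{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.
\bibitem[FHM]{FHM} D.~R.~Fulkerson, A.~J.~Hoffman and M.~H.~McAndrew, \emph{Some properties of graphs with multiple edges}, Canad. J. Math. 17 (1965), 166--177.
\bibitem[F]{F} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.
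\bibitem[GORY]{GORY} S.~Gao, G.~Orelowitz, N.~Ressayre and A.~Yong, \emph{Newell-Littlewood numbers III: eigencones and GIT-semigroups}, arXiv:2107.03152.
\bibitem[GOY]{GOY} S.~Gao, G.~Orelowitz and A.~Yong, \emph{Newell-Littlewood numbers}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2005.09012.
\bibitem[H]{H} A.~Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. 12 (1962), 225--241.
\bibitem[Kle]{Kle} T.~Klein, \emph{The multiplication of Schur-functions and extensions of $p$-modules}, J. London Math. Soc. 43 (1968), 280--284.
\bibitem[Kl]{Kl} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.
\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $\GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.
\bibitem[Ko]{Ko} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989), 57--86.
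\bibitem[La]{La} G.~Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.
\bibitem[Lu]{Lu} G.~Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991), 365--421.
\bibitem[M]{M} J.~Min, \emph{Proof of the Newell-Littlewood saturation conjecture}, arXiv:2409.00233.
\bibitem[OH]{OH} H.~Ohsugi and T.~Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra 207 (1998), 409--426.
\bibitem[O]{O} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.
\bibitem[Sam]{Sam} S.~V~Sam, \emph{Symmetric quivers, invariant theory, and saturation theorems for the classical groups}, Adv. Math. 229 (2012), 1104--1135.
\bibitem[S]{S} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.
\bibitem[SVV]{SVV} A.~Simis, W.~V.~Vasconcelos and R.~H.~Villarreal, \emph{The integral closure of subrings associated to graphs}, J. Algebra 199 (1998), 281--289.
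\bibitem[T]{T} W.~T.~Tutte, \emph{The factorization of linear graphs}, J. London Math. Soc. 22 (1947), 107--111.
\end{thebibliography}

\end{document}
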